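\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{times}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}

\theoremstyle{remark}
\newtheorem*{notat}{Notations and Conventions}

\renewcommand{\labelenumi}{(\alph{enumi})}

\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}

\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Prescribed Euler classes]{On groups with prescribed Euler classes}
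\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a polycyclic-by-finite group. We show that every element of
$G_0(\bbF Q)$, for $\bbF$ a prime field, is the Euler class of a group
retracting onto $Q$, and that the Euler classes of one such group can be
prescribed independently in all characteristics. In particular, the Euler
characteristic of a group of type $FP$ over every field can be an arbitrary
function of the characteristic. It depends on the field even for finitely
presented groups of integer matrices. We also construct finitely presented
orientable Poincar\'e duality groups of odd dimension over $\bbF_p$ whose
Euler class has infinite order.
\end{abstract}

\maketitle

\section*{Introduction}

For a group $\G$ and a field $k$, let $G_0(k\G)$ be the Grothendieck group of
the $k\G$-modules of type $FP_\infty$. If the trivial module $k_\G$ is among
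them, then $[k_\G]\in G_0(k\G)$ is called the \emph{Euler class} of $\G$ over
$k$. Similarly, a group of type $FP$ over a commutative ring $R$ has an Euler
class $[R_\G]\in K_0(R\G)$. When $R=k$, the two notions agree for such a
group, and the Euler class determines the \emph{Euler characteristic}
$$
\chi(\G,k)=\sum_i(-1)^i\dim_k H_i(\G,k)\ .
$$
For the general theory of these invariants, see Bass \cite{bass} and Chiswell
\cite{chiswell}.

In the familiar situations, Euler classes are tightly constrained. The number
$\chi(\G,k)$ is the same for all $k$ if $\G$ is of type $FP$ over $\bbZ$.
Lorenz \cite{lorenz} used Euler classes to probe the torsion of $G_0(k\G)$ for
finitely generated abelian-by-finite $\G$; he showed that $[k_\G]$ is a torsion
element exactly when no $p$-regular element of $\G$ has finite centralizer,
where $p=\ch k$. Leary \cite{learyPD} proved that the Euler class of an
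orientable odd-dimensional Poincar\'e duality group over any ring is killed
by $2$, subject to a hypothesis which held in all cases known to him.

This leaves the inverse problem: which elements of a Grothendieck group are
Euler classes, and how are the Euler classes of a group over different fields
related? An evident restriction is that $[k_\G]$ comes from the prime field by
extension of scalars. Part (a) of our main result says that there is no other.
We write $\bbF_0=\bbQ$.

\begin{thm}\
\begin{enumerate}
\item Let $Q$ be a polycyclic-by-finite group, and choose an element
$x_p\in G_0(\bbF_pQ)$ for $p=0$ and for each prime $p$. Then there is a group
$\G=N\rtimes Q$, with $\cd N<\infty$, such that the following holds for every
field $k$: the group $\G$ is of type $FP_\infty$ over $k$, the map
$\ind_Q^\G\colon G_0(kQ)\to G_0(k\G)$ is split injective, and
$$
[k_\G]=\ind_Q^\G(k\otimes x_p)\qquad (p=\ch k)\ .
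$$
\item Let $R$ be a subring of $\bbQ$ or a nonzero quotient of $\bbZ$, let $Q$
be any group of type $FP$ over $R$, and let $x\in K_0(RQ)$. Then there is a
group $\G=N\rtimes Q$ of type $FP$ over $R$ with $[R_\G]=\ind_Q^\G x$. If $Q$
is of type $F_n$, with $2\le n<\infty$, then $\G$ can be chosen of type $F_n$.
\item For every odd prime $p$ and every odd $d\ge 7$, there is a finitely
presented orientable Poincar\'e duality group of dimension $d$ over $\bbF_p$
whose Euler class over $\bbF_p$ has infinite order.
\end{enumerate}
\end{thm}

Here, \emph{type $F_n$} means that there is a classifying space with finite
$n$-skeleton; type $F_2$ is finite presentability. By (c), the additional
hypothesis in Leary's theorem cannot be removed. The first assertion of the
following corollary is the case $Q=\{1\}$ of (a); the second is proved in
\ref{SS:linear}.

\begin{cor}
Let $f$ be any integer-valued function on $\{0\}\cup\{\text{primes}\}$. There
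is a torsion-free group $\G$, of type $FP$ over every field, such that
$$
\chi(\G,k)=f(\ch k)
$$
for all fields $k$. If $f(p)=f(0)$ for almost all $p$, then $\G$ can be chosen
inside some $\GL_m(\bbZ)$ and of type $F_n$, for any given finite $n$.
\end{cor}

We know of no earlier example of a group having different Euler characteristics
over two fields over which it is of type $FP$. That finiteness properties
themselves depend on the coefficients is well known from the work of Bestvina
and Brady \cite{BB}. Building on Leary's construction \cite{learyFP},
R.~Kropholler \cite{rkropholler} found groups that are of type $FP_2$ over
every field but not over $\bbZ$. However, the groups of type $FP$ over $k$ in
\cite{BB} and \cite{learyFP} are obtained from free cocompact actions on
$k$-acyclic complexes, so that $\chi(\G,k)$ is a count of cells.

We work instead with cocompact actions on complexes that are \emph{not}
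acyclic. Their reduced homology is a single module $\ind_Q^\G M$, where $M$ is
a prescribed $\bbZ Q$-module that need not be finitely generated. Modules such
as $\bbZ[1/p]$ and $\bbQ_p/\bbZ_p$ become finite-dimensional over every field,
and they contribute to the Euler class in selected characteristics only.

The construction is carried out in Sections~\ref{S:kernel} and
\ref{S:modules}. It applies the idea of the Bestvina--Brady kernel to
graph-wreath products \cite{KM}, acting on the singular part of Davis's
right-angled building \cite{davis}. The device of encoding an arbitrary amount
of information in the choice of a covering is taken from \cite{learyFP} and
\cite{rkropholler}, and the use of acyclic spaces in place of cells goes back
to Kan and Thurston \cite{KT}. Part (a) then follows with the help of Moody's
induction theorem \cite{moody}, and part (b) by an algebraic form of Mather's
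mapping torus trick \cite{mather}. For (c), we combine Wall's realization of
intersection forms \cite{wall} with the reflection group trick \cite{davis};
the latter was applied to rationally acyclic spaces by Fowler \cite{fowler}.

\begin{notat}
Modules are left modules, $R$ is a commutative ring, and unadorned $\Tor$ means
$\Tor_1^\bbZ$. In order to treat $G_0$ and $K_0$ together, we let \emph{finite
type} stand either for type $FP_\infty$, with $R$ a field and classes taken in
$G_0$, or for type $FP$, with classes taken in $K_0$. Either property is
preserved by induction, and if it holds for two terms of a short exact sequence
then it holds for the third; cf.~\cite{bieri}.
\end{notat}


\section{Kernels in graph-wreath products} \label{S:kernel}

\noindent \emph{In this section, $Q$ is a group, $T=\bbZ^r$ with $r\ge 1$, and
$L$ is a connected flag complex with a simplicial action of $Q\times T$. We
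assume that $L$ is} admissible\emph{: some vertex $*$ is fixed, and the
remaining simplices are permuted freely, in finitely many orbits.}

\subsection{Chambers} \label{SS:chambers}
Let $A$ be the graph product of copies $T_v$ of $T$, one for each vertex $v$ of
$L$: it is their free product, modulo the relations $[T_v,T_{v'}]=1$ for
adjacent $v,v'$. A simplex $\sigma$ of $L$, always understood to be non-empty,
gives a subgroup $A_\sigma=\prod_{v\in\sigma}T_v$.

Let $X$ be the order complex of the set of all cosets $aA_\sigma$, ordered by
inclusion. Its simplices are the chains
\begin{equation} \label{E:chain}
aA_{\sigma_0}\subset\dots\subset aA_{\sigma_m}
\qquad (a\in A,\ \sigma_0\subsetneq\dots\subsetneq\sigma_m)\ .
\end{equation}
The chains with $a=1$ form the barycentric subdivision of $L$, which we
identify with $L$. Thus $X$ is the union of the \emph{chambers} $aL$, $a\in A$.
Fix a well-ordering of $A$ along which the syllable length does not decrease.

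\begin{lem}
For $a\neq 1$, the complex $aL\cap\bigcup_{b<a}bL$ is contractible.
\end{lem}

\begin{proof}
Let $\delta$ be the set of vertices $v$ such that some reduced word for $a$
ends with a syllable from $T_v$. By the normal form theorem for graph products
\cite{green}, reduced words for $a$ differ only by interchanges of neighboring
syllables belonging to adjacent vertices. So the vertices in $\delta$ are
pairwise adjacent, and $\delta$ is a simplex. If $\sigma\cap\delta=\emptyset$,
then a reduced word for $a$ followed by one for an element of $A_\sigma$ is
reduced, and $a$ is the unique shortest element of $aA_\sigma$. If
$\sigma\cap\delta\neq\emptyset$, then $aA_\sigma$ contains a shorter element.

The simplex \eqref{E:chain} lies in $bL$ if and only if $b\in aA_{\sigma_0}$.
Therefore, the intersection in question is the order complex of
$\{\sigma \mid \sigma\cap\delta\ne\emptyset\}$. It is contracted by the
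order-preserving maps $\sigma\supseteq\sigma\cap\delta\subseteq\delta$.
\end{proof}

\subsection{The kernel} \label{SS:K}
The group $Q\times T$ acts on $A$ by permuting the factors $T_v$, and
$G=A\rtimes(Q\times T)$ acts on $X$: for $b\in A$ and $h\in Q\times T$, the
element $bh$ sends $aA_\sigma$ to $b(hah^{-1})A_{h\sigma}$. Define
$\varphi\colon G\to T$ to be the identity on $T$ and on each $T_v$, and trivial
on $Q$. Put
$$
K=\ker\varphi\ .
$$
Then $Q\subseteq K$, and the projection $G\to Q$ is a retraction of $K$ onto
$Q$. Since $G=K\rtimes T$, the set $A=G/(Q\times T)$ which indexes the chambers
is isomorphic to $K/Q$ as a $K$-set.

The $G$-orbits of simplices of $X$ correspond to the $(Q\times T)$-orbits of
chains in $L$; so they are finite in number. For $a=1$, the stabilizer in $G$ of
the simplex \eqref{E:chain} is $A_{\sigma_0}$, except that the vertex
$A_{\{*\}}$ has stabilizer $T_*\times Q\times T$. Each of these groups is
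mapped onto $T$ by $\varphi$. Hence $K$ has the same orbits as $G$, and we
obtain:
\begin{quote}
\emph{$K$ has finitely many orbits of simplices in $X$. One orbit of vertices
has stabilizer isomorphic to $Q\times T$. Every other simplex \eqref{E:chain}
has stabilizer isomorphic to $T^{\dim\sigma_0}$.}
\end{quote}
Note that the stabilizer of a simplex fixes it pointwise.

\subsection{Coverings} \label{SS:cover}
Let $\Lambda$ be a normal subgroup of $\pi_1(L,*)$ that is stable under $Q$. It
need \emph{not} be stable under $T$. Put $\Pi=\pi_1(L,*)/\Lambda$, and let
$\wh L\to L$ be the covering with deck group $\Pi$. Once a point above $*$ has
been chosen, $\Pi\rtimes Q$ acts on $\wh L$.

\begin{prop}
There are a connected covering $\wh X\to X$ and a group $\G\supseteq\Pi\rtimes Q$
which retracts onto $Q$ and acts on $\wh X$, with the same orbit space and
isomorphic stabilizers as for the action of $K$ on $X$, such that
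$$
\wt H_*(\wh X)\simeq\ind_{\Pi\rtimes Q}^{\G}\wt H_*(\wh L)
$$
as $\bbZ\G$-modules. If $L$ is simply connected, then so is $X$, and we have
$\wh X=X$ and $\G=K$.
\end{prop}

\begin{proof}
By Lemma~\ref{SS:chambers} and van Kampen's theorem, $\pi_1(X)$ is the free
product of the groups $\pi_1(\kappa L)$, $\kappa\in K/Q$. The normal subgroups
$\kappa_*\Lambda\subseteq\pi_1(\kappa L)$ are well defined, because $\Lambda$ is
$Q$-stable. Let $\eta\colon\wh X\to X$ be the covering that belongs to their
normal closure. Its deck group is a free product of copies of $\Pi$, one for
each chamber. So the components of $\eta^{-1}(\kappa L)$, which we call
\emph{sheets}, are copies of $\wh L$.

The above normal closure is $K$-stable, whence all elements of $K$ lift to
$\wh X$. Let $\G$ be the group of pairs consisting of an element of $K$ and a
lift of it. This is an extension of the deck group by $K$, and the statement on
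orbits and stabilizers follows. The group $\G$ is transitive on the sheets, and
the stabilizer of a sheet over $L$ is $\Pi\rtimes Q$. The retraction is
$\G\to K\to Q$.

It remains to show that the $\G$-map
$$
\bigoplus_{a\in A}H_i(\eta^{-1}(aL))\to H_i(\wh X)
$$
is bijective for $i\ge1$. By Lemma~\ref{SS:chambers}, each $\eta^{-1}(aL)$ with
$a\ne1$ meets the union of its predecessors in a disjoint union of contractible
complexes. Mayer--Vietoris sequences and transfinite induction therefore give
bijectivity for $i\ge2$ and injectivity for $i=1$. Finally, $\pi_1(\wh X)$ is
generated by loops that are freely homotopic into sheets, and this gives
surjectivity for $i=1$.
\end{proof}

\subsection{The Euler class} \label{SS:euler}
Let $M$ be a $\bbZ Q$-module and let $n\ge2$. We say that $(L,\Lambda)$
\emph{realizes $M$ in degree $n$} if $\wt H_*(\wh L)$ is concentrated in degree
$n$, where it is isomorphic to $\ind_Q^{\Pi\rtimes Q}M$. Write $\G=N\rtimes Q$
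for the group in Proposition~\ref{SS:cover}.

\begin{cor}
Assume that $(L,\Lambda)$ realizes $M$ in degree $n$. Then $\cd N<\infty$.
Moreover, there is an integer $c$ with the following property. If the
$RQ$-modules $R_Q$, $M\otimes R$ and $\Tor(M,R)$ are of finite type, then
$R_\G$ is of finite type, and
$$
[R_\G]=c[R\G]-(-1)^n\ind_Q^\G\bigl([M\otimes R]-[\Tor(M,R)]\bigr)\ .
$$
\end{cor}

\begin{proof}
The reduced homology of $\wh X$ is $\ind_Q^\G M$, in degree $n$. As an
$N$-module, this is $\bbZ N\otimes M$, which has projective dimension at most
$1$. The stabilizers in $N$ of the simplices of $\wh X$ are free abelian of
bounded rank. So all terms of the bounded complex $C_*(\wh X)$, and its homology
in positive degrees, have finite projective dimension over $\bbZ N$. The same
then holds for $H_0(\wh X)=\bbZ$.

If $H$ is a group with $R_H$ of finite type, then the exact sequence
$$
0\to\ind_H^{H\times\bbZ}R_H\to\ind_H^{H\times\bbZ}R_H\to R_{H\times\bbZ}\to0
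$$
shows that $R_{H\times\bbZ}$ is of finite type and has class $0$. By
\ref{SS:K}, this applies to all non-trivial simplex stabilizers in $\G$. Hence
each $C_i(\wh X,R)$ is of finite type, and
$\sum_i(-1)^i[C_i(\wh X,R)]=c[R\G]$, where $c$ is the alternating count of the
free orbits of simplices. By universal coefficients, the homology of this
complex consists of $R_\G$, $\ind_Q^\G(M\otimes R)$ and $\ind_Q^\G\Tor(M,R)$, in
degrees $0$, $n$ and $n+1$. Descending induction shows that all modules of
cycles and boundaries are of finite type. Hence so is $R_\G$, and the formula
results by comparing the alternating sums of chains and of homology.
\end{proof}


\section{Realizing countable modules} \label{S:modules}

\noindent \emph{In this section, $Q$ is finite, $T=\bbZ^2$ with basis $t_1,t_2$,
and $M$ is a countable $\bbZ Q$-module of projective dimension at most $1$.}

\subsection{Presentations on a grid} \label{SS:grid}
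Let $F$ be the free $\bbZ[Q\times T]$-module with basis $x,y$, and consider the
finite subset
$$
\cR=\{\,(t_2-1)x,\ y\,\}\cup\{\,(t_1-1)y-ax \mid a\in\{0\}\cup\pm Q\,\}
$$
of $F$.

\begin{lem}
There is a subset $S\subseteq T\times\cR$ such that the elements $t\rho$ with
$(t,\rho)\in S$ form a $\bbZ Q$-basis of a $\bbZ Q$-submodule $F'\subseteq F$
with $F/F'\simeq M$.
\end{lem}

\begin{proof}
Take a projective resolution of $M$ of length $1$ with countable terms. Adding
a free module of countably infinite rank to both terms makes them free. Thus
$M$ has a presentation with countably infinite sets of generators and
relations, the relations being linearly independent over $\bbZ Q$.

Write each relation as a sum of terms $\pm qe$, with $q\in Q$ and $e$ a
generator. For each such term, introduce a new generator $e'$ and the relation
$e'-e$, and replace the term by $\pm qe'$. This preserves the module and the
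independence of the relations. We may therefore assume that the generators are
$e_i$ and the relations are $\sum_i a_{ij}e_i$, where $i,j\in\bbZ$ and
$a_{ij}\in\{0\}\cup\pm Q$. Choose $u_j<v_j$ so that $a_{ij}=0$ unless
$u_j\le i<v_j$.

Put $x_{i,j}=t_1^it_2^jx$ and $y_{i,j}=t_1^it_2^jy$. Let $S$ correspond to the
elements
$$
x_{i,j+1}-x_{i,j}\,,\qquad y_{i+1,j}-y_{i,j}-a_{ij}x_{i,j}\,,\qquad
y_{u_j,j}\,,\qquad y_{v_j,j}\qquad(i,j\in\bbZ)\ .
$$
The first three families, together with the $x_{i,0}$, are a $\bbZ Q$-basis of
$F$. Modulo these three families, $y_{v_j,j}$ is congruent to
$\sum_ia_{ij}x_{i,0}$. Both assertions follow.
\end{proof}

\subsection{Switching relations on and off} \label{SS:switch}
The set $S$ is not $T$-stable, whereas $L$ must be periodic. We therefore build
all possible relations into $L$ and let $\Lambda$ select among them.

\begin{prop}
There are an admissible complex $L$, depending only on $Q$, and a subgroup
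$\Lambda$ as in \ref{SS:cover} such that $(L,\Lambda)$ realizes $M$ in
degree $2$.
\end{prop}

\begin{proof}
Let $\Sigma$ be an aspherical integral homology $3$-sphere, for example the
Brieskorn sphere $\Sigma(2,3,7)$, and let $D$ be the complement of an open ball
in $\Sigma$. Then $\pi=\pi_1(D)$ is perfect, and $H_*(D,\partial D)$ is $\bbZ$,
concentrated in degree $3$. The universal cover $\wt D$, on the other hand, is
obtained from the contractible space $\wt\Sigma$ by removing disjoint open
balls. By excision,
\begin{equation} \label{E:off}
H_i(\wt D,\partial\wt D)=0\qquad(i\ge2)\ .
\end{equation}

Let $L_0$ be the wedge of two free $(Q\times T)$-orbits of $2$-spheres, with
base point $*$; so $\pi_2(L_0)=H_2(L_0)=F$. For each $\rho\in\cR$, choose a
simplicial map $\partial D\to L_0$ representing $\rho$. Attach a copy of $D$
along each translate of this map by an element of $Q\times T$, using simplicial
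mapping cylinders. After barycentric subdivision, the result is an admissible
flag complex $L$. Its fundamental group is a free product of copies of $\pi$,
one for each attached copy of $D$.

Let $L_1$ be the union of $L_0$ and the copies of $D$ indexed by $(q,t,\rho)$
with $q\in Q$ and $(t,\rho)\in S$. This subcomplex is $Q$-stable. By
Lemma~\ref{SS:grid}, the boundary map $H_3(L_1,L_0)\to F$ is injective with
image $F'$. Hence $\wt H_*(L_1)$ is $M$, concentrated in degree $2$.

Take $\Lambda$ to be the normal closure of $\pi_1(L_1)$. Then $\Pi$ is the free
product of the remaining copies of $\pi$. So the preimage of $L_1$ in $\wh L$ is
$\Pi\times L_1$, and $\wh L$ arises from it by attaching copies of $\wt D$ along
their boundaries. By \eqref{E:off},
$$
H_i(\wh L)\simeq H_i(\Pi\times L_1)=\ind_Q^{\Pi\rtimes Q}H_i(L_1)\qquad(i\ge2)\ .
$$
Finally, $H_1(\wh L)=\Lambda^{\mathrm{ab}}$ vanishes, since $\Lambda$ is
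generated by perfect subgroups.
\end{proof}


\section{Proof of the Theorem, part (\textnormal{a})} \label{S:parta}

For a polycyclic-by-finite group $Q$, let
$\cE(Q)\subseteq\prod_{p\ge0}G_0(\bbF_pQ)$ be the set of all families $(x_p)$
for which there is a group $\G=N\rtimes Q$, with $\cd N<\infty$, that is of type
$FP_\infty$ over each $\bbF_p$ and has Euler class $\ind_Q^\G x_p$. We say that
$\G$ \emph{affords} the family.

It suffices to show that $\cE(Q)$ is the full product. Indeed, the formula for
$[k_\G]$ then follows by extension of scalars. Moreover, $kQ$ is noetherian and
$\cd N<\infty$; so $[V]\mapsto\sum_i(-1)^i[H_i(N,V)]$ defines a homomorphism
$G_0(k\G)\to G_0(kQ)$, and this is a left inverse for induction.

\subsection{Operations} \label{SS:operations}
Let $\e_Q\in\cE(Q)$ be the family of trivial modules, which is afforded by $Q$
itself.

\begin{lem}
$\cE(Q)$ is a subgroup of $\prod_pG_0(\bbF_pQ)$. Induction maps $\cE(H)$ into
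$\cE(Q)$ for every subgroup $H\subseteq Q$. If $Q$ is finite, then inflation
maps $\cE(\overline Q)$ into $\cE(Q)$ for every quotient $\overline Q$ of $Q$.
\end{lem}

\begin{proof}
If $\G$ affords $x$, then its direct product with a free group of rank $m$
affords $(1-m)x$. Applying this at most twice, we see that $\cE(Q)$ is closed
under multiplication by integers.

Suppose that $\G_1$ affords $x\in\cE(H)$ and $\G_2$ affords $y\in\cE(Q)$. The
amalgam $\G=\G_1*_H\G_2$ retracts onto $Q$. The kernel acts on the Bass--Serre
tree with stabilizers of bounded cohomological dimension, and so it has finite
cohomological dimension. The chain complex of the tree is an exact sequence
$$
0\to\ind_H^\G k_H\to\ind_{\G_1}^\G k_{\G_1}\oplus\ind_{\G_2}^\G k_{\G_2}
\to k_\G\to0\ .
$$
Consequently, $y+\ind_H^Q(x-\e_H)\in\cE(Q)$. With $H=Q$, we obtain
$x+y-\e_Q\in\cE(Q)$, and combining this element with $2\e_Q$ in the same way
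gives $x+y\in\cE(Q)$. For general $H$, take $y=0$ and replace $x$ by $x+\e_H$.

Finally, if $N\rtimes\overline Q$ affords $x$, then $N\rtimes Q$ affords the
inflation of $x$. Here, inflation preserves type $FP_\infty$, because both
groups contain $N$ with finite index.
\end{proof}

\subsection{Projective classes} \label{SS:projective}

\begin{lem}
Let $Q$ be finite and, for each $p\ge0$, let $P_p$ be a finitely generated
projective $\bbF_pQ$-module. Then $([P_p])_p\in\cE(Q)$.
\end{lem}

\begin{proof}
The family $([\bbF_pQ])_p$ belongs to $\cE(Q)$, being induced from
$\e_{\{1\}}$. Therefore, Proposition~\ref{SS:switch} and
Corollary~\ref{SS:euler} yield
$$
\bigl([M\otimes\bbF_p]-[\Tor(M,\bbF_p)]\bigr)_p\in\cE(Q)
$$
for every countable $\bbZ Q$-module $M$ of projective dimension at most $1$. In
particular, this holds for the direct summands of $\bbZ Q\otimes B$, where $B$
is any countable abelian group. We use two such summands.

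The choice $M=P_0$ gives the family with entry $[P_0]$ at $p=0$ and zero
elsewhere. For $p>0$, lift $P_p$ to a finitely generated projective module
$\wh P_p$ over the $p$-adic group ring $\bbZ_pQ$, and put
$$
M=\bigoplus_{p>0}\wh P_p\otimes_{\bbZ_p}\bbQ_p/\bbZ_p\ .
$$
This is a divisible torsion group; so $M\otimes\bbF_p=0$ for all $p\ge0$.
Moreover, $\Tor(M,\bbQ)=0$ and $\Tor(M,\bbF_p)\simeq P_p$ for $p>0$. The
desired family is the difference of the two families so obtained.
\end{proof}

\subsection{Induction theorems} \label{SS:induction}

\begin{lem}
Let $Q$ be polycyclic-by-finite. Then $G_0(\bbF_pQ)$ is generated by the classes
$[\ind_H^QV]$, where $H$ is a finite subgroup and $V$ is a finitely generated
projective $\bbF_p\overline H$-module for some quotient $\overline H$ of $H$.
\end{lem}

\begin{proof}
Moody's theorem \cite{moody} states that $G_0(\bbF_pQ)$ is generated by classes
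induced from finite subgroups. This settles the case $p=0$; so let $p>0$. By
Solomon's theorem \cite[\S15]{CR}, the trivial character of a finite group is an
integral combination of permutation characters induced from hyperelementary
subgroups, that is, subgroups $C\rtimes E$ with $E$ an $\ell$-group and $C$
cyclic of order prime to $\ell$. Reduce this relation modulo $p$ and multiply it
by an arbitrary class. It follows that the simple modules of hyperelementary
subgroups suffice. As quotients of hyperelementary groups are hyperelementary,
we need only show that a \emph{faithful} simple $\bbF_p[C\rtimes E]$-module $V$
is projective.

In this situation, there is no non-trivial normal $p$-subgroup. Thus $p$ does
not divide $|C|$, and Maschke's theorem applies if $\ell\ne p$. If $\ell=p$,
then $E$ acts faithfully on $C$. Each non-trivial subgroup of $C$ is normal, and
hence has no nonzero fixed vector in $V$. So $C$ acts on
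$V\otimes\overline{\bbF}_p$ through faithful characters, and these are permuted
freely by $E$. Therefore, $V\otimes\overline{\bbF}_p$ is free over the Sylow
$p$-subgroup $E$, and $V$ is projective.
\end{proof}

A polycyclic-by-finite group has only finitely many conjugacy classes of finite
subgroups. So a single finite list of pairs $(H,\overline H)$ serves for all
$p$, and every family $(x_p)$ is a finite integral combination of families that
arise from families of projectives by inflation and induction. By
Lemmas~\ref{SS:operations} and \ref{SS:projective}, it belongs to $\cE(Q)$.
This proves (a).


\section{Proof of the Theorem, part (\textnormal{b})} \label{S:partb}

\noindent \emph{In this section, $T=\langle t\rangle$ is infinite cyclic and
$n\ge2$.}

\subsection{Finitely presented groups} \label{SS:fp}
Let $R$ and $Q$ be as in (b), and let $P$ be the image of an idempotent
endomorphism $e$ of $(RQ)^m$. There are a positive integer $u$, invertible in
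$R$, and an endomorphism $a$ of $(\bbZ Q)^m$ with $a\otimes R=ue$. Consider the
endomorphism
$$
\partial=u-ta\qquad\text{of}\quad\bbZ[Q\times T]^m\ ,
$$
and let $M$ be its cokernel, viewed as a $\bbZ Q$-module. Inspection of the
terms of lowest degree in $t$ shows that $\partial$ is injective. Over $R$, it
acts as $u(1-t)$ on the image of $e$ and as $u$ on the kernel of $e$. Hence
$M\otimes R\simeq P$ and $\Tor(M,R)=0$.

Form the wedge of $m$ free $(Q\times T)$-orbits of $n$-spheres, and attach $m$
free orbits of $(n+1)$-cells according to $\partial$. Triangulating as in
\ref{SS:switch}, we get a simply connected admissible complex $L$ of dimension
$n+1$ which realizes $M$ in degree $n$. By Corollary~\ref{SS:euler}, the group
$K$ is of type $FP$ over $R$, and
\begin{equation} \label{E:fp}
[R_K]=c[RK]-(-1)^n[\ind_Q^KP]\ .
\end{equation}
By Proposition~\ref{SS:cover}, the complex $X$ is $(n-1)$-connected. If $Q$ is
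of type $F_n$, then so are all simplex stabilizers. As there are finitely many
orbits, Brown's criterion \cite{brown} shows that $K$ is of type $F_n$.

The constructions in the first two paragraphs of the proof of
Lemma~\ref{SS:operations} preserve type $FP$ over $R$, and also type $F_n$ if
$Q$ is of type $F_n$. So the elements $x\in K_0(RQ)$ for which (b) holds form a
subgroup. It contains $[RQ]$, because $Q$ and $Q*\bbZ$ have Euler classes
induced from $[R_Q]$ and $[R_Q]-[RQ]$. By \eqref{E:fp}, it contains every $[P]$.
This proves (b).

\subsection{A dimension bound} \label{SS:cd}
We record the following for use in Section~\ref{S:partc}:
\begin{quote}
\emph{If $R=k$ is a prime field and $Q$ is finite of order invertible in $k$,
then the group $K$ in \eqref{E:fp} satisfies $\cd_kK\le n+1$.}
\end{quote}
Indeed, a $j$-simplex of $X$ has $\dim\sigma_0\le n+1-j$; so by \ref{SS:K}, its
stabilizer has cohomological dimension at most $n+1-j$ over $k$. Thus the
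complex $C_*(X,k)$ has projective dimension at most $n+1$. The same bound holds
for $k_K$, in view of the exact triangle
$(\ind_Q^KP)[n]\to C_*(X,k)\to k_K$.

\subsection{Linear groups} \label{SS:linear}
Let $\mathcal A$ be the class of groups having a subgroup of finite index that
embeds in a finitely generated right-angled Artin group. These groups are linear
over $\bbZ$; see \cite{HsuWise}. The class $\mathcal A$ is closed under direct
products and, by Kurosh's theorem, under free products.

\begin{lem}
If $Q=\{1\}$ and $T=\langle t\rangle$, then the group $G=A\rtimes T$ belongs to
$\mathcal A$, and hence so does $K$.
\end{lem}

\begin{proof}
Assign integers $h(v)$ to the vertices $v\ne*$ of $L$ so that $h(tv)=h(v)+1$.
Choose $l\ge1$ with $|h(v)-h(v')|\le l$ for all adjacent $v,v'\neq*$. Let $L_i$
be the finite full subcomplex spanned by $*$ and the vertices with
$i\le h(v)\le i+l$. Then $A$ is the amalgam, along a line, of the right-angled
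Artin groups on the $L_i$ over those on the $L_i\cap L_{i+1}$. Fix $m>2l$. The
group $A\rtimes\langle t^m\rangle$ is the fundamental group of the compact cube
complex $Y$ obtained by arranging the Salvetti complexes of the $L_i$,
$i\in\bbZ/m$, in a circle and joining consecutive ones by cylinders on the
Salvetti complexes of the $L_i\cap L_{i+1}$.

Let $\Theta$ be the quotient of the $1$-skeleton of $L$ by $\langle t^m\rangle$,
with additional vertices $s_i$ $(i\in\bbZ/m)$, where $s_i$ is joined to the
images of the vertices of $L_i\cap L_{i+1}$. Map $Y$ to the Salvetti complex of
$\Theta$, sending the edge that crosses the $i$-th cylinder to $s_i$. Since
$m>2l$, the $1$-skeleton of each $L_i$ embeds in $\Theta$ as a full subgraph.
Consequently, each vertex link of $Y$ is a flag complex that is mapped
isomorphically onto a full subcomplex of the target link. Our map is therefore a
local isometry of non-positively curved cube complexes, and so it is injective
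on fundamental groups; see \cite{HW}.
\end{proof}

Now let $\ell$ be a prime, and construct $L$ as in \ref{SS:fp} from $Q=\{1\}$
and $\partial=1-\ell t$. Then $M\simeq\bbZ[1/\ell]$. The group $K$ lies in
$\mathcal A$ and is of type $F_n$. By Corollary~\ref{SS:euler}, it is
torsion-free and of type $FP$ over every field, with
$$
\chi(K,k)=
\begin{cases}
c & \text{if } \ch k=\ell\ ,\\
c-(-1)^n & \text{otherwise.}
\end{cases}
$$
As in Lemma~\ref{SS:operations}, the functions $f$ that are afforded by groups
with all these properties form an additive group containing the constants. We
have just seen that it contains the indicator function of each prime. This
finishes the proof of the Corollary in the Introduction.


\section{Proof of the Theorem, part (\textnormal{c})} \label{S:partc}

\noindent \emph{In this section, $k=\bbF_p$ with $p$ odd, and $d=2n+1$ with
$n\ge3$.}
\medskip

Recall that $\G$ is a \emph{Poincar\'e duality group} of dimension $d$ over $k$
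if it is of type $FP$ over $k$ and $H^*(\G,k\G)$ is one-dimensional and
concentrated in degree $d$. It is \emph{orientable} if it acts trivially on
$H^d(\G,k\G)$.

Put $Q=\bbF_{p^2}^\times\times\{\pm1\}$, a group of order prime to $p$. Let
$w\colon Q\to\{\pm1\}$ be the second projection, and let a subscript $w$ denote
twisting by this character. We use the same letter for the pull-back of $w$ to
any group mapping to $Q$. Let $B=\bbF_{p^2}$ be the simple $kQ$-module on which
the first factor acts by multiplication and the second acts trivially. A
generator $\zeta$ of $\bbF_{p^2}^\times$ has eigenvalues $\zeta,\zeta^p$ on $B$,
and neither of them equals $\zeta^{-1}$. Hence the simple modules $B$, $B^*$,
$B_w$ and $B^*_w$ are pairwise non-isomorphic. Put
$$
U=B\oplus B^*_w\ .
$$

\subsection{A finite complex} \label{SS:complex}

\begin{lem}
There are a group $K$ retracting onto $Q$, with $\cd_kK\le n$, and a finite
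$n$-dimensional complex $Y$ with $\pi_1(Y)=K$ such that $\wt H_*(\wt Y,k)$ is
concentrated in degree $n$, where it equals
$$
V=\ind_Q^KU\oplus(kK)^{2s}\qquad\text{for some } s\ge0\ .
$$
\end{lem}

\begin{proof}
Choose $P$ so that $P\oplus U$ is a finitely generated free $kQ$-module, and
apply \ref{SS:fp} and \ref{SS:cd} with $n-1$ in place of $n$. The resulting
group $K$ is of type $F_{n-1}$ and of type $FP$ over $k$, with $\cd_kK\le n$. By
\eqref{E:fp},
$$
[k_K]\equiv-(-1)^n[\ind_Q^KU]\pmod{\bbZ[kK]}\ .
$$

Let $Y_0$ be a finite $(n-1)$-skeleton of a classifying space for $K$. The
module $H_{n-1}(\wt Y_0,k)=\pi_{n-1}(Y_0)\otimes k$ is an $n$-th syzygy of
$k_K$, and so it is finitely generated and projective. Kill it by attaching
finitely many $n$-cells, and call the result $Y$. Then $\wt H_*(\wt Y,k)$ is a
finitely generated projective module $V$ in degree $n$, and
$[k_K]+(-1)^n[V]=\chi(Y)[kK]$. Thus $V$ and $\ind_Q^KU$ become isomorphic after
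adding finitely generated free modules. We reach the stated form by wedging a
suitable number of $n$-spheres onto $Y$.
\end{proof}

\subsection{Thickening} \label{SS:thick}
Equip $kK$ with the involution $\overline g=w(g)g^{-1}$.

\begin{lem}
There is a compact smooth $2n$-manifold $W\simeq Y$, with non-empty boundary and
orientation character $w$, whose intersection form on $V=H_n(\wt W,k)$ is
non-singular over $kK$.
\end{lem}

\begin{proof}
First thicken $Y$ to a $2n$-dimensional handlebody $W$, with one $i$-handle for
each $i$-cell, whose tangent bundle is stably the real line bundle defined by
$w$. This is the usual procedure below the middle dimension
\cite[Chapter 1]{wall}: for $i\le n$, the attaching $(i-1)$-spheres embed
disjointly in the boundary by general position, and the stable framings supplied
by the cells come from actual framings, since $2n-i>i-1$. Let $\lambda$ be the
$(-1)^n$-hermitian intersection form on $V$. As $\cd_kK\le n$, the module $V$ is
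a direct summand of the free $kK$-module $C_n$ on the $n$-handles.

Let $W_0$ be the union of the handles of index less than $n$; then
$\pi_1(\partial W_0)=K$. Push a finger of the $i$-th framed attaching sphere in
$\partial W_0$ along an arc representing $g\in K$ and through the $j$-th sphere,
where $i=j$ is allowed. This is a regular homotopy whose track in
$\partial W_0\times[0,1]$ has a single double point, of either prescribed sign.
As in the proof of \cite[Theorem 5.8]{wall}, a sequence of such moves produces
tracks with intersection matrix $\theta+(-1)^n\overline\theta^{\,t}$, for any
given square matrix $\theta$ over $\bbZ K$.

Attach the $n$-handles at the far ends of the tracks. This changes neither the
homotopy type of $W$ nor its orientation character. An $n$-cycle in $\wt W$ is
the sum of a chain in $\wt W_0$ and a combination of cores of handles; in the
new manifold, the corresponding tracks are inserted between the two. When two
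such cycles are intersected, using parallel cores for one of them, the only new
intersections are those of the tracks. So $\lambda$ changes by the restriction
to $V$ of the form $\theta+(-1)^n\overline\theta^{\,t}$ on $C_n$.

Every $(-1)^n$-hermitian form on $V$ is such a restriction, because it extends
to $C_n$, because $2$ is invertible in $k$, and because $\bbZ K\to kK$ is onto.
Hence $\lambda$ can be made into any $(-1)^n$-hermitian form. Finally, the dual
of $V_1=\ind_Q^KB\oplus(kK)^s$ with respect to our involution is
$\ind_Q^KB^*_w\oplus(kK)^s$. Thus $V$ is the sum of $V_1$ and its dual, and we
may choose the hyperbolic form.
\end{proof}

\subsection{Reflection} \label{SS:reflect}
Take a flag PL triangulation of $\partial W$, with $\nu$ vertices, and reflect
$W$ in the dual cells of the vertices by means of the group $(\bbZ/2)^\nu$. This
produces a closed connected $2n$-manifold $Z$, made of $2^\nu$ copies of $W$,
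together with a folding map $Z\to W$. Put $\Delta=\pi_1(Z)$.

We use the following standard properties of this construction
\cite[\S11.1]{davis}. The universal cover $\wt Z$ is a union of copies of
$\wt W$, which can be ordered so that each one after the first meets the union
of its predecessors in a disc in its boundary. They fall into $2^\nu$ orbits
under $\Delta$, and the folding map takes each stabilizer isomorphically onto
$K$. The orientation character of $Z$ is the pull-back of $w$, since the same
reflections turn the orientation cover of $W$ into an orientable manifold.

\begin{lem}
$\Delta$ is a Poincar\'e duality group of dimension $2n$ over $k$, with
$H^{2n}(\Delta,k\Delta)\simeq k_w$. The image of $[k_\Delta]$ in $K_0(kQ)$ is
congruent to $-(-1)^n2^\nu[U]$ modulo $\bbZ[kQ]$.
\end{lem}

\begin{proof}
By Mayer--Vietoris, $\wt H_*(\wt Z,k)$ is concentrated in degree $n$, where it
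is the direct sum $\cV$ of $2^\nu$ modules induced from $V$. So $\cV$ is
finitely generated and projective. It follows that $\Delta$ is of type $FP$ over
$k$, with
$$
[k_\Delta]=\chi(Z)[k\Delta]-(-1)^n[\cV]\ .
$$
Base change along $\Delta\to K\to Q$ gives the second assertion.

Cycles in different copies of $\wt W$ can be pushed into the interiors of these
copies. Hence the intersection form on $\cV$ is an orthogonal sum of forms
induced from $\pm\lambda$, and it is non-singular. The exact triangle
$\cV[n]\to C_*(\wt Z,k)\to k_\Delta$ yields an exact sequence
$$
\dots\to H^j(\Delta,k\Delta)\to H^j_c(\wt Z,k)\stackrel{\alpha_j}{\to}
\Ext^{j-n}_{k\Delta}(\cV,k\Delta)\to H^{j+1}(\Delta,k\Delta)\to\cdots
$$
The $\Ext$-term vanishes for $j\ne n$. By Poincar\'e duality,
$H^j_c(\wt Z,k)\simeq H_{2n-j}(\wt Z,k)$ vanishes unless $j=n$ or $j=2n$, and it
is the module $k_w$ for $j=2n$. Under this duality, $\alpha_n$ is the adjoint
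$\cV\to\Hom_{k\Delta}(\cV,k\Delta)$ of the intersection form. So $\alpha_n$ is
bijective, which proves the first assertion.
\end{proof}

\subsection{Passing to odd dimension} \label{SS:odd}
Let $\G=\bbZ\rtimes\Delta$, where $\Delta$ acts on $\bbZ$ through $w$. This group
is finitely presented. As an extension of Poincar\'e duality groups, it is a
Poincar\'e duality group of dimension $2n+1$ over $k$; see
\cite[Chapter 9]{bieri}. Its orientation character is the product of that of
$\Delta$ and the character by which $\G$ acts on $H_1(\bbZ)$. Both equal $w$,
and so $\G$ is orientable.

The group $\G$ acts on the real line with one orbit of vertices and one orbit of
edges. The vertex $0$ has stabilizer $\Delta$. The edge $[0,1]$ has as its
stabilizer another complement $\Delta'$ of $\bbZ$, which acts on the orientation
of the edge through $w$. Therefore,
$$
[k_\G]=\ind_\Delta^\G[k_\Delta]-\ind_{\Delta'}^\G[k_w]\ .
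$$
Under base change along $\G\to\Delta$, this class is sent to
$[k_\Delta]-[k_w]$. Twisting by $w$ commutes with the further base change to
$kQ$, and it fixes $[kQ]$. So, by Lemma~\ref{SS:reflect}, the image of $[k_\G]$
in $K_0(kQ)$ is
$$
\pm2^\nu\bigl([U]-[U_w]\bigr)=\pm2^\nu\bigl([B]+[B^*_w]-[B_w]-[B^*]\bigr)\ .
$$
This is a nonzero element of a free abelian group. Thus $[k_\G]$ has infinite
order, and (c) is proved.


\section{Some comments and examples} \label{S:comments}

\subsection{Sharpness} \label{SS:sharp}
Suppose that $\G$ is of type $FP$ over $\bbQ$ and over $\bbF_p$, and of type
$FP_\infty$ over the localization $\bbZ_{(p)}$. Then the modules
$H_i(\G,\bbZ_{(p)})$ are finitely generated, and they vanish for large $i$ by
Nakayama's lemma. Universal coefficients give $\chi(\G,\bbQ)=\chi(\G,\bbF_p)$.
Hence $F_n$ cannot be strengthened to $F_\infty$ in the Corollary of the
Introduction. Also, there are uncountably many functions $f$; so the groups in
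part (a) of the Theorem cannot all be finitely presented.

We do not know whether (c) holds for $p=2$, or for $d=3,5$.

\subsection{Type $FP$ and type $FL$} \label{SS:serre}
A group of type $FP$ over $\bbZ$ is of type $FL$ exactly when its Euler class is
a multiple of $[\bbZ\G]$. Serre \cite{serre2} raised the question whether this
is always so. Since induction from a retract is split injective on reduced
projective class groups, part (b) of the Theorem with $R=\bbZ$ shows:
\begin{quote}
\emph{All groups of type $FP$ are of type $FL$ if and only if
$\wt K_0(\bbZ Q)=0$ for all groups $Q$ of type $FP$.}
\end{quote}
The same equivalence holds within the class of finitely presented groups.

\subsection{Euler classes that do not count cells} \label{SS:cells}
The Euler classes of the wallpaper groups in \cite[Section 5]{lorenz} are read
off from cellular chain complexes. No such computation is possible in general.
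Suppose that $\G=N\rtimes Q$, with $Q$ finite, admits a $k$-acyclic
$\G$-$CW$-complex with finite stabilizers and finitely many orbits of cells, and
that $N$ is torsion-free and $|Q|$ is invertible in $k$. Then $[k_\G]$ is an
integral combination of classes $[k[\G/H]]$, and its image in $K_0(kQ)$ is a
virtual permutation module. In particular, this image is self-dual.

Now take $Q$ of order $3$ and $k=\bbF_7$, and let $x$ be the class of a
non-trivial one-dimensional module. The proof of (b) yields a finitely presented
group $N\rtimes Q$, with $N$ torsion-free, which is of type $FP$ over $\bbF_7$
and has Euler class induced from $x$. Since $x$ is not self-dual, this group has
no proper cocompact action on an $\bbF_7$-acyclic complex.


\end{document}
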